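\documentclass[a4paper,11pt]{amsproc}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\title{Automorphism groups of rational circulant graphs through a matrix congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{defi}[lem]{Definition}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\J{\mathcal{J}}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\begin{abstract}
Klin and Kov\'acs proved that the automorphism groups of circulant graphs with
rational spectrum are the generalized wreath products of symmetric groups in which
incomparable factors have coprime degrees. We give a short, self-contained proof
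that uses neither Schur rings nor their classification. Its main step is a
congruence between $0/1$ matrices, which also shows how to read the group off the
connection set by M\"obius inversion.
\end{abstract}

\maketitle

\section{Introduction}

A Cayley graph $\cay(\Z_n,S)$ over the cyclic group $\Z_n$ is called a
{\em circulant graph}, and it is {\em rational} (or {\em integral}) if its
eigenvalues lie in $\Q$. Since the work of Schur \cite{Sch33}, the usual tool for
studying permutation groups with a full cycle, and hence the symmetries of circulant
graphs, has been the theory of Schur rings. With its help Klin and Kov\'acs \cite{KK}
determined which groups arise from rational circulant graphs. Several subfamilies
were treated directly by Ba\v{s}i\'c and Ili\'c \cite{BasI11}; see also the survey
\cite{LiuZ}. The purpose of this paper is to prove the general result by elementary
means.

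Write $[r]=\{1,\ldots,r\}$. A poset $([r],\preceq)$ is {\em increasing} if the
usual order $\le$ extends $\preceq$. The generalized wreath product
$\prod_{([r],\preceq)}S_{n_i}$ of symmetric groups is recalled in
Definition~\ref{def:GWP}.

\begin{thm}[{\cite[Theorem 1.1]{KK}}]\label{thm:main}
For $n\ge 2$ and $G\le\sym(\Z_n)$, conditions (i) and (ii) are equivalent.
\begin{enumerate}[(i)]
\item $G$ is permutation isomorphic to the automorphism group of a rational
circulant graph $\cay(\Z_n,S)$.
\item $G$ is permutation isomorphic to $\prod_{([r],\preceq)}S_{n_i}$ for an
increasing poset $([r],\preceq)$ and integers $n_1,\ldots,n_r$ such that
\begin{enumerate}[(a)]
\item $n=n_1\cdots n_r$,
\item every $n_i$ is at least $2$,
\item $\gcd(n_i,n_j)=1$ whenever $i$ and $j$ are incomparable.
\end{enumerate}
\end{enumerate}
If they hold and $G$ contains the translation $x\mapsto x+1$, then $S$ can be chosen
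so that $G=\aut(\cay(\Z_n,S))$.
\end{thm}

Two points of wording differ from the arXiv version of \cite{KK}. There (c) is
printed with the hypothesis $i\not\preceq j$. The examples in \cite{KK} show that
incomparability is meant; read literally, the condition would exclude the group of
the $4$-cycle. Also, (i) is printed as an equality. Equality forces $G$ to contain
the translations, which (ii) does not, and the last sentence of the theorem gives
equality in every case where it is possible.

We obtain Theorem~\ref{thm:main} from an explicit description of the group of each
graph. Let $\mu$ be the M\"obius function, and for $d\mid n$ let $Z_d$ be the
subgroup of order $d$ in $\Z_n$.

\begin{thm}\label{thm:formula}
Let $\Gamma=\cay(\Z_n,S)$ be rational. For $k\mid n$ put $f(k)=1$ if $S$ contains an
element of order $k$, and $f(k)=0$ otherwise. For $d\mid n$ put
\begin{equation}\label{eq:c}
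c_d=\sum_{e\mid (n/d)}\mu(e)f(de).
\end{equation}
A permutation of $\Z_n$ is an automorphism of $\Gamma$ if and only if it permutes
the cosets of $Z_d$ for every $d$ with $c_d\ne0$.
\end{thm}

\begin{exm}
For the hexagon $\cay(\Z_6,\{1,5\})$ we get $(c_1,c_2,c_3,c_6)=(1,-1,-1,1)$. The
cosets of $Z_2$ and $Z_3$ are the rows and columns of a rectangle, so the group is
$S_2\times S_3$. For $\cay(\Z_6,\{1,3,5\})=K_{3,3}$ we get $(0,0,-1,1)$, and only the
partition into even and odd residues has to be preserved.
\end{exm}

The proof in \cite{KK} passes from graphs to Schur rings, and then to lattices and
block structures. It quotes Muzychuk's classification of rational Schur rings over
$\Z_n$ \cite{Muz93} and a theorem of Bailey, Praeger, Rowley and Speed \cite{BPRS},
and links them by four inductive arguments. Here the classification is replaced by
Lemma~\ref{lem:key}, a consequence of Fermat's little theorem. A graph with a given
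group is found by a greedy choice of the numbers $c_d$, and the poset comes from the
digits of a residue in prime bases. We assume only linear algebra, elementary number
theory and the irreducibility of the cyclotomic polynomials.

Section~2 fixes notation. Section~3 proves Theorem~\ref{thm:formula} and its
converse, Section~4 deals with generalized wreath products, and Section~5 combines
the two. Section~6 contains by-products, and Section~7 records where the
ingredients come from.

\section{Preliminaries}

\subsection{Coset relations.}
A permutation $g$ {\em preserves} a matrix $M$ if $M_{x^g,y^g}=M_{x,y}$ for all
$x,y$, and it preserves a relation if it preserves its adjacency matrix. The
matrices preserved by $g$ form an algebra. The relations preserved by $g$ are closed
under intersection and composition.

Let $L(n)$ be the set of positive divisors of $n$, with $\wedge$ and $\vee$ standing
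for gcd and lcm. A summation index $d$ always runs through $L(n)$. The order of
$x\in\Z_n$ is $o(x)$. For $d\in L(n)$ let $R_d$ be the equivalence relation whose
classes are the cosets of $Z_d$. Thus
$$ (x,y)\in R_d \iff o(y-x)\mid d \iff x\equiv y \pmod{n/d}. $$
Let $E_d$ be the adjacency matrix of $R_d$. Each element of $Z_a+Z_b=Z_{a\vee b}$ is
a sum of an element of $Z_a$ and an element of $Z_b$ in exactly $a\wedge b$ ways, so
\begin{equation}\label{eq:prod}
E_aE_b=(a\wedge b)\,E_{a\vee b}.
\end{equation}
For $D\subseteq L(n)$, let $G(D)$ be the group of all permutations of $\Z_n$ that
preserve $R_d$ for every $d\in D$.

\subsection{Rational circulant graphs.}
The adjacency matrix $A$ of $\cay(\Z_n,S)$ has $A_{x,y}=1$ if $y-x\in S$, and
$A_{x,y}=0$ otherwise. By M\"obius inversion, the equations \eqref{eq:c} are
equivalent to
\begin{equation}\label{eq:f}
f(k)=\sum_{d:\;k\mid d}c_d \qquad (k\in L(n)).
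\end{equation}
The next lemma is well known \cite{BriM79,So06}.

\begin{lem}\label{lem:rational}
The graph $\cay(\Z_n,S)$ is rational if and only if $S=\{x : f(o(x))=1\}$ for some
$f\colon L(n)\to\{0,1\}$. In that case $A=\sum_d c_dE_d$, where the integers $c_d$
are given by \eqref{eq:c}.
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $n$-th root of unity. The eigenvalues of $A$ are the
Fourier coefficients $\sum_{s\in S}\zeta^{js}$, $j\in\Z_n$, of the set $S$. If they
are rational, they are fixed by the automorphism $\zeta\mapsto\zeta^u$ of
$\Q(\zeta)$ for each unit $u$ of $\Z_n$. Then $S$ and $uS$ have the same Fourier
coefficients, so $S=uS$. The units act transitively on the elements of any given
order, hence $S$ has the stated form.

Conversely, if $S$ has this form, then \eqref{eq:f} with $k=o(y-x)$ says that
$A=\sum_d c_dE_d$. By \eqref{eq:prod} the matrices $E_d/d$ are commuting
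idempotents, so the eigenvalues of $A$ are integers.
\end{proof}

\section{From rational circulant graphs to coset relations}

Let $\Gamma$ be a rational circulant graph, with $f$, $c_d$ and $A$ as in
Lemma~\ref{lem:rational}. For $m\in L(n)$ consider the partial sum
$$ A_m=\sum_{d:\;m\mid d}c_dE_d . $$
Then $A_1=A$. The following lemma recovers every $A_m$ from $A$ without using the
labels of the vertices.

\begin{lem}\label{lem:key}
Every $A_m$ is a $0/1$ matrix. If $p$ is a prime and $pm\mid n$, then
$m^{1-p}A_m^{\,p}$ is an integer matrix and
\begin{equation}\label{eq:key}
A_{pm}\equiv A_m-m^{1-p}A_m^{\,p}\pmod p .
\end{equation}
\end{lem}

\begin{proof}
The $(x,y)$-entry of $A_m$ is the sum of the $c_d$ over those $d$ that are divisible
by both $m$ and $o(y-x)$. So \eqref{eq:f} gives
\begin{equation}\label{eq:entry}
(A_m)_{x,y}=f\big(m\vee o(y-x)\big)\in\{0,1\}.
\end{equation}
By \eqref{eq:prod} the matrices $E_d$ with $m\mid d$ commute, a product of $p$ of
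them has all its entries divisible by $m^{p-1}$, and $E_d^{\,p}=d^{\,p-1}E_d$.
Expand $A_m^{\,p}$ by the multinomial theorem and divide each product by $m^{p-1}$.
The multinomial coefficients of the mixed terms are divisible by $p$. Hence, by
Fermat's little theorem,
\begin{align*}
m^{1-p}A_m^{\,p}&\equiv\sum_{d:\;m\mid d}c_d^{\,p}\,(d/m)^{p-1}E_d\\
&\equiv\sum_{d:\;m\mid d,\ pm\nmid d}c_dE_d \;=\;A_m-A_{pm}\pmod p. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We must show that $\aut(\Gamma)=G(D)$ for $D=\{d : c_d\neq0\}$. An element of $G(D)$
preserves $A=\sum_dc_dE_d$, so it is an automorphism.

Conversely, let $g$ preserve $A=A_1$. If $g$ preserves $A_m$ and $pm\mid n$ with $p$
prime, then by \eqref{eq:key} the entries of $A_{pm}$ at $(x,y)$ and $(x^g,y^g)$ are
congruent modulo $p$. Both lie in $\{0,1\}$, so they are equal. By induction $g$
preserves every $A_m$. M\"obius inversion gives
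\begin{equation}\label{eq:inv}
c_dE_d=\sum_{e\mid (n/d)}\mu(e)A_{de},
\end{equation}
so $g$ preserves $E_d$ whenever $c_d\ne0$.
\end{proof}

\begin{prop}\label{prop:realize}
For every $D\subseteq L(n)$ there is a rational circulant graph on $\Z_n$, without
loops, whose automorphism group is $G(D)$.
\end{prop}

\begin{proof}
Every permutation preserves $R_n$, and $R_{a\wedge b}=R_a\cap R_b$. So we may assume
that $D$ contains $n$ and is closed under $\wedge$. Put $c_d=0$ for $d\notin D$. Run
through the $d\in D$ in decreasing order, let $s_d$ be the sum of the $c_e$ over the
proper multiples $e\in D$ of $d$, and put
$$ c_d=\begin{cases} 1 & \text{if } s_d=0,\\ -s_d & \text{if } s_d\neq0.\end{cases} $$
Then $c_d\ne0$ exactly for $d\in D$. Define $f$ by \eqref{eq:f}. For $d\in D$ we
have $f(d)=c_d+s_d\in\{0,1\}$. For any $k\in L(n)$, let $k'\in D$ be the gcd of the
multiples of $k$ in $D$. Then $k$ and $k'$ have the same multiples in $D$, so
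$f(k)=f(k')\in\{0,1\}$.

By Lemma~\ref{lem:rational} and Theorem~\ref{thm:formula}, the set
$S=\{x : f(o(x))=1\}$ defines a rational graph with group $G(D)$. Removing $0$ from
$S$, if it is there, affects neither the group nor rationality.
\end{proof}

\section{Generalized wreath products}

Let $([r],\preceq)$ be an increasing poset and $X=X_1\times\cdots\times X_r$, where
$|X_i|=n_i$. Put $U_i=\{j : i\prec j\}$. A set $J\subseteq[r]$ is {\em ancestral} if
$U_i\subseteq J$ for all $i\in J$. For any $J\subseteq[r]$ write
$x_J=(x_j)_{j\in J}$, and let $x\sim_Jy$ mean that $x_J=y_J$.

\begin{defi}[{\cite{BPRS}; see \cite[Section 9]{KK}}]\label{def:GWP}
The {\em generalized wreath product} $W=\prod_{([r],\preceq)}S_{n_i}$ consists of the
maps $g\colon X\to X$ of the form
$$ (x^g)_i=x_i^{\,g_i(x_{U_i})}\qquad(i\in[r]), $$
where each $g_i$ is an arbitrary function from $\prod_{j\in U_i}X_j$ to $\sym(X_i)$.
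\end{defi}

Call a family $\J$ of ancestral sets {\em separating} if, whenever $i\not\preceq j$,
some member of $\J$ contains $i$ but not $j$. The family of all ancestral sets is an
example. The next lemma is essentially the finite case of \cite[Theorem A]{BPRS}.

\begin{lem}\label{lem:GWP}
If $\J$ is separating, then $W$ is the group of all permutations of $X$ that
preserve $\sim_J$ for every $J\in\J$.
\end{lem}

\begin{proof}
Let $g\in W$ and let $J$ be ancestral. Clearly $x\sim_Jy$ implies $x^g\sim_Jy^g$. If
$x\not\sim_Jy$, take the largest $i\in J$ with $x_i\ne y_i$. Then $x_{U_i}=y_{U_i}$,
so $(x^g)_i\ne(y^g)_i$ and $x^g\not\sim_Jy^g$. Thus $g$ is a permutation (take
$J=[r]$) and preserves $\sim_J$.

Conversely, let a permutation $g$ preserve $\sim_J$ for all $J\in\J$. The relations
$\sim_{J\cup K}$ and $\sim_{J\cap K}$ are, respectively, the intersection and the
composition of $\sim_J$ and $\sim_K$. So the sets $J$ for which $g$ preserves
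$\sim_J$ are closed under union and intersection, and they include $\emptyset$ and
$[r]$. They therefore include $U_i\cup\{i\}$, which is the intersection of the
members of $\J$ containing $i$, and also $U_i=\bigcup_{j\in U_i}(U_j\cup\{j\})$.

Now fix $x_{U_i}$. This fixes $(x^g)_{U_i}$. Since $g$ preserves
$\sim_{U_i\cup\{i\}}$, the rule $x_i\mapsto(x^g)_i$ is then well defined and
injective. Take it as $g_i(x_{U_i})$.
\end{proof}

\begin{prop}\label{prop:digits}
Let $n\ge2$ and $D\subseteq L(n)$. Then $G(D)$ satisfies condition (ii) of
Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Let $Q$ be the set of prime powers $q>1$ that divide $n$. For $q=p^k\in Q$ and
$x\in\{0,\ldots,n-1\}$, let $\delta_q(x)\in\{0,\ldots,p-1\}$ be the coefficient of
$p^{k-1}$ in the base $p$ expansion of $x$. Put $Q_d=\{q\in Q : q\mid (n/d)\}$. By
the Chinese remainder theorem, $x\mapsto(\delta_q(x))_{q\in Q}$ is a bijection from
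$\Z_n$ onto the set of all such strings of digits, and
$$ (x,y)\in R_d\iff \delta_q(x)=\delta_q(y)\text{ for all }q\in Q_d. $$

Write $q\to q'$ if every $Q_d$ with $d\in D$ that contains $q$ also contains $q'$.
This is a preorder on $Q$, and it induces a partial order on its equivalence classes.
Number the classes $C_1,\ldots,C_r$ so that the resulting poset $([r],\preceq)$ is
increasing. Let $X_i$ be the set of digit strings indexed by $C_i$, and put
$n_i=|X_i|$. This identifies $\Z_n$ with $X_1\times\cdots\times X_r$, and (a) and (b)
hold.

For $d\in D$ the set $Q_d$ is a union of classes, so $R_d$ is the relation $\sim_J$
with $J=\{i : C_i\subseteq Q_d\}$. By the definition of $\to$, these sets $J$ are
ancestral and form a separating family. Hence $G(D)=W$ by Lemma~\ref{lem:GWP}.

Finally, if a prime $p$ divides $n_i$ and $n_j$, then $C_i$ and $C_j$ each contain a
power of $p$. One of these powers divides the other, and $q'\mid q$ implies
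$q\to q'$. So $i$ and $j$ are comparable, which proves (c).
\end{proof}

\begin{prop}\label{prop:cycle}
If condition (c) of Theorem~\ref{thm:main} holds, then some element of $W$ permutes
$X$ in a single cycle.
\end{prop}

\begin{proof}
Take $X_i=\Z_{n_i}$ and define $t\in W$ by
$$ (x^t)_i=\begin{cases}x_i+1&\text{if $x_j=0$ for all $j\in U_i$},\\
x_i&\text{otherwise}.\end{cases} $$
As the poset is increasing, $t$ acts on each $Y_i=X_i\times\cdots\times X_r$. We show
by downward induction that this action is transitive, starting from the one-point
set $Y_{r+1}$.

Suppose that $t$ is transitive on $Y_{i+1}$, and put $N=|Y_{i+1}|$. During $N$
successive applications of $t$, the tail $(x_{i+1},\ldots,x_r)$ runs once through
$Y_{i+1}$ and returns to its start. Meanwhile $x_i$ increases by the number of tails
that vanish on $U_i$, which is $\prod_{j>i,\;j\notin U_i}n_j$. Each $j$ in this
product is incomparable with $i$, so by (c) the product is coprime to $n_i$. Thus
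$t^N$ is transitive on each fibre of the projection $Y_i\to Y_{i+1}$, and $t$ is
transitive on $Y_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

$(i)\Rightarrow(ii)$ \ By Theorem~\ref{thm:formula} the group of a rational
circulant graph has the form $G(D)$, and Proposition~\ref{prop:digits} applies.

\medskip

$(ii)\Rightarrow(i)$ \ By Proposition~\ref{prop:cycle} the group $G$ contains an
$n$-cycle. Relabel the points so that $G$ contains $x\mapsto x+1$; if it already
does, keep the labels. By Lemma~\ref{lem:GWP}, $G$ is the group of all permutations
that preserve each member of some family of equivalence relations. These relations
are invariant under translations. So in each of them the class of $0$ is a subgroup
$Z_d$, and the relation is $R_d$. Hence $G=G(D)$ for some $D\subseteq L(n)$, and
Proposition~\ref{prop:realize} gives a rational circulant graph with group $G$. This
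proves (i) and also the last sentence of the theorem. \qed

\section{Miscellany}

\subsection{An example of order 36.}
Let $S$ consist of the elements of $\Z_{36}$ of orders $6$, $9$, $12$ and $18$, as in
\cite[Example 9.5]{KK}. Formula \eqref{eq:c} gives
$$ A=E_{18}+E_{12}-E_6-E_4-E_3+E_1. $$
Here $Q=\{2,3,4,9\}$, and the six sets $Q_d$ are $\{2\}$, $\{3\}$, $\{2,3\}$,
$\{3,9\}$, $\{2,3,4\}$ and $Q$. The only relations between distinct elements of $Q$
are $9\to3$, $4\to3$ and $4\to2$. So the poset has the shape of the letter N, and the
group has order $(3!)^3\cdot(2!)^6\cdot3!\cdot2!=2^{11}\cdot3^4$, as found in
\cite{KK}.

\subsection{Isomorphisms.}
The following fact is derived in \cite[Section 11.1]{KK} from the solution of Zibin's
conjecture.

\begin{cor}
Isomorphic rational circulant graphs on $\Z_n$ have the same connection set.
\end{cor}

\begin{proof}
Let an isomorphism carry $A$ to $A'$. By Lemma~\ref{lem:key} and induction it carries
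$A_m$ to $A'_m$ for every $m\in L(n)$. By \eqref{eq:entry} the diagonal entries of
these matrices are $f(m)$ and $f'(m)$, so $f=f'$.
\end{proof}

\subsection{Rational Schur rings.}
Lemma~\ref{lem:key} also yields the classification that it replaces. View a Schur
ring $\A$ over $\Z_n$ as the algebra of rational matrices that are constant on each
of its basic relations. Reducing the entries of an integer matrix in $\A$ modulo $p$
gives another matrix in $\A$. So if $\A$ contains the adjacency matrix
$\sum_dc_dE_d$ of a rational circulant graph, then by \eqref{eq:key} and
\eqref{eq:inv} it contains every $E_d$ with $c_d\ne0$.

Applying this to the basic graphs, we see that a rational Schur ring is spanned by
the matrices $E_d$ it contains. Their indices form a sublattice of $L(n)$, because
$\A$ is closed under ordinary and entrywise products. This is the theorem of
\cite{Muz93}. It also follows that the sublattice belonging to the Schur ring
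generated by $S$ is generated by $1$, $n$ and $\{d : c_d\ne0\}$. A procedure for
finding this sublattice was asked for in \cite[Section 11.1, Remark 2]{KK}.

\section{Historical digest}

\subsection{Powers modulo a prime.}
Raising an element of a group ring to the $p$-th power and reducing modulo $p$ is the
idea behind the multiplier theorems of Schur and Wielandt
\cite[Theorem 23.9]{Wie64}, and the case $m=1$ of \eqref{eq:key} is an instance of
it. Morris \cite{Mor21} uses the same idea directly for automorphisms of Cayley
graphs. The basis of subgroups, our matrices $E_d$, was exploited by Bridges and Mena
\cite{BriM79} and by Muzychuk \cite{Muz93}.

The paper \cite{Muz93} is the closest predecessor of Section~3, and
Theorem~\ref{thm:formula} can also be deduced from its main result. Related
descriptions of invariant subspaces and of idempotents are due to Pakovich and
Muzychuk \cite{PakM09} and to Misseldine \cite{Mis}. What we add is the observation
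that the partial sums $A_m$ are again $0/1$ matrices and satisfy the recursion
\eqref{eq:key}, so that no structure theory is needed. The greedy choice in
Proposition~\ref{prop:realize} takes the place of Lemma~5.2 and Proposition~5.3 of
\cite{KK}. We do not know an earlier source for these two arguments.

\subsection{Posets and wreath products.}
The description of generalized wreath products by invariant partitions is from
\cite{BPRS}; a recent account, with its history, is \cite{ABC}. The passage from a
family of sets to a preorder in Proposition~\ref{prop:digits} is the classical
construction of Birkhoff \cite{Bir37}. For square-free $n$ it gives the finite
topologies that Gol'fand attached to rational Schur rings (see
\cite[Section 12.5]{KK}). The permutation in Proposition~\ref{prop:cycle} is the
familiar adding machine of an iterated wreath product, adapted to a poset. These two
propositions replace Proposition~10.1 and Lemmas~10.2 and~10.3 of \cite{KK}. The idea
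of reaching generalized wreath products through coset partitions belongs to Klin and
Kov\'acs.

\begin{thebibliography}{99}

\bibitem{ABC} M.~Anagnostopoulou-Merkouri, R.~A.~Bailey and P.~J.~Cameron,
Permutation groups, partition lattices and block structures, arXiv:2409.10461.

\bibitem{BPRS} R.~A.~Bailey, C.~E.~Praeger, C.~A.~Rowley and T.~P.~Speed,
Generalized wreath products of permutation groups,
{\em Proc. London Math. Soc.} (3) {\bf 47} (1983), 69--82.

\bibitem{BasI11} M.~Ba\v{s}i\'c and A.~Ili\'c, On the automorphism group of integral
circulant graphs, {\em Electron. J. Combin.} {\bf 18}(1) (2011), \#P68.

\bibitem{Bir37} G.~Birkhoff, Rings of sets, {\em Duke Math. J.} {\bf 3} (1937),
443--454.

\bibitem{BriM79} W.~G.~Bridges and R.~A.~Mena, Rational circulants with rational
spectra and cyclic strongly regular graphs, {\em Ars Combin.} {\bf 8} (1979),
143--161.

\bibitem{KK} M.~Klin and I.~Kov\'acs, Automorphism groups of rational circulant
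graphs through the use of Schur rings, arXiv:1008.0751 (2010). Published as
Automorphism groups of rational circulant graphs, {\em Electron. J. Combin.}
{\bf 19}(1) (2012), \#P35. Our references follow the numbering of the arXiv version.

\bibitem{LiuZ} X.~Liu and S.~Zhou, Eigenvalues of Cayley graphs, arXiv:1809.09829.

\bibitem{Mis} A.~Misseldine, Primitive idempotents of Schur rings, arXiv:1310.6024.

\bibitem{Mor21} D.~W.~Morris, On automorphisms of direct products of Cayley graphs on
abelian groups, {\em Electron. J. Combin.} {\bf 28}(3) (2021), \#P3.5.

\bibitem{Muz93} M.~E.~Muzychuk, The structure of rational Schur rings over cyclic
groups, {\em European J. Combin.} {\bf 14} (1993), 479--490.

\bibitem{PakM09} F.~Pakovich and M.~Muzychuk, Solution of the polynomial moment
problem, {\em Proc. London Math. Soc.} (3) {\bf 99} (2009), 633--657;
arXiv:0710.4085.

\bibitem{Sch33} I.~Schur, Zur Theorie der einfach transitiven Permutationsgruppen,
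{\em S.-B. Preuss. Akad. Wiss. Phys.-Math. Kl.} (1933), 598--623.

\bibitem{So06} W.~So, Integral circulant graphs, {\em Discrete Math.} {\bf 306}
(2006), 153--158.

\bibitem{Wie64} H.~Wielandt, {\em Finite Permutation Groups}, Academic Press,
New York, 1964.

\end{thebibliography}

\end{document}
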